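\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{propo}{Proposition}[section]
\newtheorem{lemma}[propo]{Lemma}
\newtheorem{thm}[propo]{Theorem}
\newtheorem{remark}[propo]{Remark}

\def\prob{{\mathbb P}}
\def\E{{\mathbb E}}
\def\ind{{\mathbb I}}
\def\eps{\varepsilon}
\def\cF{{\cal F}}
\def\cG{{\cal G}}
\def\cS{{\cal S}}
\def\CR{{\sf C}}
\def\FDR{{\rm FDR}}
\def\FDP{{\rm FDP}}
\def\SupFDR{{\rm SupFDR}}
\def\hG{\widehat{G}}
\def\bq{\bar{q}}
\newcommand{\LOND}{\textsc{Lond}}
\newcommand{\LORD}{\textsc{Lord}}
\newcommand{\LOST}{\textsc{Lost}}

\title{On the Exact Limits of Online False Discovery Rate Control}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In online multiple testing, hypotheses arrive one at a time, may be chosen in view of earlier results, and must be accepted or rejected on arrival. We determine how many discoveries an online procedure can make while controlling the false discovery rate (FDR) at level $\alpha$ for all conditionally valid $p$-values. Discoveries are counted in the two-group mixture model, with an arbitrary nonincreasing $p$-value density.

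The answer comes from the Chow--Robbins game. Let $\ell$ be the smallest local false discovery rate in the model. Let $S_k$ count the heads in $k$ tosses of a coin with bias $\ell$, and put $\CR(\ell,q)=\sup_\kappa\E\max(q,S_\kappa/\kappa)$, the supremum being over stopping times. The optimal probability of making infinitely many discoveries is $\min\{1,\alpha/\CR(\ell,\ell)\}$. When $\CR(\ell,\ell)<\alpha$, the optimal almost sure discovery rate is that of the offline oracle at the level $q_*$ solving $\CR(\ell,q_*)=\alpha$. We also find the optimal expected rate. Thus online testing costs nothing asymptotically if likelihood ratios are unbounded. If they are bounded, the critical level rises from $\ell$ to about $\ell\log(1/\ell)$.

The limits are approached by a randomized procedure, \LOST, which controls FDR at all stopping times. Randomization is necessary: when $\ell>0$, every deterministic procedure with FDR control has probability at least $(1-\alpha)^{1/\ell}$ of never making a discovery.
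\end{abstract}

\section{Introduction}

A collection of discoveries is usually certified by a bound on its false discovery rate \cite{BH}. When all $p$-values are available together, the price of this certificate is well understood. In the two-group mixture model there is an oracle threshold whose false discovery proportion tends to $\alpha$, and adaptive versions of the Benjamini--Hochberg (BH) procedure approach it \cite{GW,STS}. The oracle rejects a positive fraction of the hypotheses as soon as $\alpha$ exceeds a critical level, namely the smallest local false discovery rate $\ell$ \cite{Chi}.

Foster and Stine \cite{FS} introduced the online problem, in which each decision is final before the next hypothesis is tested. Javanmard and Montanari \cite{JM15} gave the first online procedures with FDR guarantees, \LOND{} and \LORD, and proved lower bounds on their numbers of discoveries. Many more powerful procedures have followed.

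To see what is at stake, consider a screen in which $5\%$ of the hypotheses are non-null, each non-null effect is overwhelming, and each $p$-value comes from $999$ random permutations. At $\alpha=0.05$, BH asymptotically finds every effect. The power bounds of \cite{JM15} do not apply, because they need an unbounded $p$-value density. In fact \LORD{} eventually meets a long run of nulls, its levels decay, and it never rejects again. This is known as \emph{alpha-death} \cite{RYWJ}. The example raises two questions.
\begin{enumerate}
\item[$I.$] \emph{Is alpha-death a defect of existing procedures, or is it forced by FDR control?}
\item[$II.$] \emph{What is the largest discovery rate of any online procedure, and when does it equal the offline rate?}
\end{enumerate}
We answer both under the usual assumption for adaptively chosen hypotheses: each null $p$-value is valid given the past. The answers are values of a classical stopping problem \cite{CR}, with an added fallback payment.
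\begin{quote}
\emph{A player tosses a coin with bias $\ell$ and stops when she likes. She then receives the proportion of heads so far, or a fixed amount $q$, whichever is larger.}
\end{quote}
Tosses correspond to discoveries, heads to false discoveries, and $q$ to the long-run false discovery proportion. We show that any procedure exposes itself to this game, and that a suitable procedure exposes itself to essentially nothing more. Our contributions are the following.
\begin{description}
\item[Exact limits.] We find the optimal probability of escaping alpha-death, the optimal almost sure discovery rate and the optimal expected discovery rate (Theorem \ref{thm:main}). The optimum is over all procedures, including randomized ones that know the model. In the example above, every procedure with FDR control dies with probability more than $1/3$.
\item[An optimal procedure.] The \LOST{} algorithm controls FDR in finite samples and at all stopping times, without independence. Above the critical level it escapes alpha-death with probability one, whatever finite history precedes the signals.
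\item[Necessity of randomization.] With bounded likelihood ratios, no deterministic procedure can do this. Neither can a rule whose levels depend on the data only through past decisions.
\end{description}

The remainder of this section defines the error criteria and reviews earlier work. Section \ref{sec:main} states the limits and describes \LOST. Section \ref{sec:compare} compares it with alpha-investing, Section \ref{sec:rate} computes its discovery rate and gives examples, and Section \ref{sec:disc} discusses tuning and scope. Proofs are in Section \ref{sec:proofs} and the appendix.

\subsection{Different criteria: fixed times, stopping times and SupFDR}\label{sec:criteria}

Hypothesis $H_i$ has $p$-value $p_i\in[0,1]$ and is a true null if $\theta_i=0$. An \emph{online procedure} is any sequence of measurable decisions
\[
T_i=f_i(p_1,\dots,p_i;\ \xi_0,\dots,\xi_i)\in\{0,1\},
\]
where $T_i=1$ means rejection and the \emph{coins} $\xi_i$ are uniform on $[0,1]$. A \emph{stream} is a joint law of these variables, together with a filtration $(\cF_i)_{i\ge0}$, with the following properties.
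\begin{itemize}
\item $\theta_i$ is $\cF_{i-1}$-measurable, and $p_i,\xi_i$ are $\cF_i$-measurable.
\item For $i\ge1$, the coin $\xi_i$ is independent of $\cF_{i-1}\vee\sigma(p_i)$.
\item Null $p$-values are conditionally valid:
\begin{equation}\label{eq:valid}
\prob(p_i\le x\,|\,\cF_{i-1})\le x\quad\text{on }\{\theta_i=0\},\qquad 0\le x\le1 .
\end{equation}
\end{itemize}
So the next hypothesis may depend on the entire past, but not on the coin that will be used to test it. Conditions like \eqref{eq:valid} go back to \cite{FS,JM15}. Write $N_i=\ind(\theta_i=0)$ and
\[
D(n)=\sum_{i\le n}T_i,\qquad V(n)=\sum_{i\le n}T_iN_i,\qquad \FDP(n)=\frac{V(n)}{D(n)\vee1}.
\]
A procedure is \emph{valid} at level $\alpha\in(0,1)$ if $\FDR(n)\equiv\E\,\FDP(n)\le\alpha$ for every $n$ and every stream.

A valid procedure also satisfies
\begin{equation}\label{eq:stop}
\E\,\FDP(\tau)\le\alpha\qquad\text{for every almost surely finite stopping time }\tau .
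\end{equation}
Indeed, change the stream so that only true nulls are tested after $\tau$. Additional false discoveries cannot lower the FDP, so $\E\,\FDP(\tau\wedge n)\le\alpha$, and we may let $n\to\infty$. We will also consider the stronger requirement $\SupFDR\equiv\E\sup_n\FDP(n)\le\alpha$ of \cite{XR}.

\subsection{Further related work}

\noindent\emph{Online procedures.} Generalized alpha-investing \cite{AR}, later versions of \LORD{} \cite{JM18,RYWJ}, SAFFRON \cite{RZWJ} and ADDIS \cite{TR} control a ratio of expectations, mFDR, under conditional validity. Their monotone versions control FDR under independence. Xu and Ramdas \cite{XR}, using bounds from \cite{KR}, control SupFDR under conditional validity. Procedures based on e-values allow arbitrary dependence \cite{XRe,FXR,XFR}.

\bigskip
\noindent\emph{Power.} Lower bounds on the power of \LORD{} appear in \cite{JM15,JM18}. Chen and Arias-Castro \cite{CA} show that it matches BH to first order in sparse generalized Gaussian models. Gang, Sun and Wang \cite{GSW} use estimated local false discovery rates and obtain asymptotic FDR control. The offline critical level was identified by Chi \cite{Chi}; see also \cite{Neu}. We know of no earlier determination of its online counterpart.

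\bigskip
\noindent\emph{Alpha-death.} Existing remedies change the guarantee. They discount old discoveries \cite{RYWJ}, start error control only after a number of rejections \cite{XR}, or use revealed labels and a moving window \cite{Lu}. Hao et al.\ \cite{Hao} show that deterministic rules with summable levels fail after a long run of nulls when the density is bounded. They add random exploration, which gives up finite-sample FDR control.

\bigskip
\noindent\emph{Stopping problems and games.} The problem of maximizing $\E(S_\kappa/\kappa)$ is due to Chow and Robbins \cite{CR}. For a fair coin its value is $0.7929\ldots$ \cite{HW}. Terms of the form $\alpha\log(1/\alpha)$ occur in upper bounds on the FDR and SupFDR of BH-type procedures \cite{Su,FXR}. Our algorithm borrows the null proportion estimate of \cite{STS}, the cost accounting of SAFFRON and the multiplier $D+1$ of \LOND. Taking an irrevocable action at an unpredictable time is an old device. It appears in the Big Match \cite{BF} and in adversarial prediction \cite{Dru}.

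\subsection{Notations}
Maxima and minima are written $\vee$ and $\wedge$, and $x_+=x\vee0$. We use $\ind$ for indicators, $\|\cdot\|$ for the supremum norm on $[0,1]$, and the convention $\alpha/0=\infty$. The time of the $k$-th discovery is $t_k\le\infty$.

\section{Main results}\label{sec:main}

\subsection{The exact limits}

In the \emph{mixture model}, the $p$-values are i.i.d.\ and independent of the coins, with CDF $G(x)=(1-\eps)x+\eps F(x)$. We assume throughout that $G$ has a nonincreasing density $g$ with $g(1-)\in(0,1)$. Put
\[
\pi\equiv g(1-),\qquad \ell\equiv\frac{\pi}{g(0+)}\in[0,1).
\]
Here $\pi$ is the largest null proportion compatible with $G$. It equals $1-\eps$ if the density of $F$ vanishes at $1$. The corresponding local false discovery rate is $\pi/g(p)$, and $\ell$ is its infimum. Note that $\ell>0$ exactly when $g$ is bounded.

Rejecting the smallest fraction $x$ of the $p$-values gives the limiting false discovery proportion
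\[
\varphi(x)\equiv\frac{\pi G^{-1}(x)}{x},\qquad \varphi(0)\equiv\ell .
\]
The \emph{oracle rate} at level $q\in[\ell,1]$ is therefore
\[
r(q)\equiv\max\{x\in[0,1]:\ \varphi(x)\le q\}.
\]
Since $G^{-1}$ is convex, $\varphi$ is continuous and nondecreasing, and it is strictly increasing wherever it exceeds $\ell$. Hence $r$ is continuous on $[\ell,1]$ and positive on $(\ell,1]$. Let $\bar r$ be its least concave majorant on $[\ell,1]$.

Let $S_k$ be the sum of the first $k$ terms of an i.i.d.\ Bernoulli$(a)$ sequence. For $0\le a\le q\le1$ define
\begin{equation}\label{eq:CR}
\CR(a,q)\equiv\sup_\kappa\,\E\Big(q\vee\frac{S_\kappa}{\kappa}\Big),\qquad
\CR^*(a,q)\equiv\E\Big(q\vee\sup_{k\ge1}\frac{S_k}{k}\Big),
\end{equation}
where $\kappa\ge1$ ranges over bounded stopping times. By the law of large numbers, $\CR(a)\equiv\CR(a,a)$ is the Chow--Robbins value $\sup_\kappa\E(S_\kappa/\kappa)$.

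\begin{lemma}\label{lem:CR}
The functions $\CR$ and $\CR^*$ are continuous in $(a,q)$, and convex and nondecreasing in $q$. Both equal $q$ when $a=0$. For $0<a<1$,
\[
q+a(1-q)\le\CR(a,q)\le\CR^*(a,q)\le q+a\log\frac1q,\qquad \CR(a)\ge\frac{a}{1-a}\log\frac1a .
\]
\end{lemma}

\begin{thm}\label{thm:main}
Consider the mixture model, and let all suprema range over the procedures that are valid at level $\alpha$.
\begin{enumerate}
\item[(a)] The optimal probability of escaping alpha-death is
\[
\sup\ \prob\{D(n)\to\infty\}=\sup\ \prob\Big\{\liminf_{n\to\infty}\frac{D(n)}n>0\Big\}=1\wedge\frac{\alpha}{\CR(\ell)} .
\]
\item[(b)] Suppose $\CR(\ell)<\alpha$, and let $q_*$ be the unique solution of $\CR(\ell,q_*)=\alpha$. The supremum of the numbers $x$ for which some valid procedure has $\liminf_n D(n)/n\ge x$ almost surely is $r(q_*)$.
\item[(c)] The optimal expected discovery rate is
\[
\sup\ \limsup_{n\to\infty}\frac{\E D(n)}{n}=\sup_{\ell\le q\le1}\ \Big(1\wedge\frac{\alpha}{\CR(\ell,q)}\Big)\,\bar r(q).
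\]
\end{enumerate}
\end{thm}

By Lemma \ref{lem:CR}, $q_*=\alpha$ if $\ell=0$, and $q_*<\alpha$ if $\ell>0$. In the second case the online critical level satisfies
\[
\ell\log(1/\ell)\le\CR(\ell)\le\ell\log(e/\ell),
\]
whereas the offline critical level is $\ell$. For $\ell<\alpha<\CR(\ell)$ the oracle makes linearly many discoveries, but every valid online procedure dies with positive probability.

\subsection{A constraint on every procedure}

All the upper bounds in Theorem \ref{thm:main} follow from one inequality. Put
\[
\cS\equiv\{D(n)\to\infty\},\qquad R\equiv\limsup_{n\to\infty}D(n)/n .
\]

\begin{thm}\label{thm:converse}
Let a procedure be valid at level $\alpha$, and suppose $\prob(\cS)>0$ in the mixture model. Then
\begin{equation}\label{eq:converse}
\prob(\cS)\ \CR\big(\ell,\ \E[\varphi(R)\,|\,\cS]\big)\le\alpha .
\end{equation}
\end{thm}

\begin{remark}\label{rem:weak}
The proof uses only \eqref{eq:stop}, and only for independent $p$-values with exactly uniform nulls. Its stopping times depend on $\theta$, on past $p$-values and decisions, and on independent randomization. Conditioning on $\theta$, we see that \eqref{eq:converse} also holds for procedures that merely control FDR at stopping times for a fixed set of nulls and independent $p$-values. If a procedure never rejects a $p$-value equal to one, we can instead set $p_i=1$ after the stopping time. For such a procedure, control at fixed times under \eqref{eq:valid} with a fixed set of nulls is enough.
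\end{remark}

\subsection{\LOST{} algorithm}

The name stands for Levels based On Secret Thinning. The algorithm screens the stream for candidates and rejects a random subset of them. Its parameters are an initial level $a\in(0,1)$, a final level $q\in[a,1]$ and an integer $K\ge1$.

We accept $H_1$ and divide the remaining times into epochs $I_j=\{2^j,\dots,2^{j+1}-1\}$, $j\ge1$. Let $D_j=D(2^j-1)$, and let $\hG_j$ be the empirical CDF of $p_1,\dots,p_{2^j-1}$. Set
\[
\lambda_j=\frac{j}{j+1},\qquad b_j=(j+2)^2\,2^{j/2},\qquad
\beta_j=\frac{1}{2(K+2)\sqrt K\,j(j+1)\,b_j}.
\]
Epoch $j$ is \emph{early} if $D_j<K$ and \emph{late} otherwise. Its level is $c_j=a$ if it is early and $c_j=q$ if it is late. It runs as follows.
\begin{enumerate}
\item \emph{Threshold.} With $\widehat\pi_j=(j+1)(1-\hG_j(\lambda_j))$, let
\begin{equation}\label{eq:u}
u_j=\max\big\{u\in[0,1]:\ \widehat\pi_j u+1/j\le c_j\hG_j(u)\big\}.
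\end{equation}
If this set is empty, the epoch has no candidates.
\item \emph{Screening.} For $i\in I_j$, let $L_i=(j+1)\,\ind(p_i>\lambda_j)$. Time $i$ is \emph{open} if
\begin{equation}\label{eq:screen}
\sum_{t\in J}\big(u_jL_t-c_j\,\ind(p_t\le u_j)\big)\le b_j\qquad\text{for all intervals }J\subseteq\{2^j,\dots,i-1\}.
\end{equation}
Hypothesis $H_i$ is a \emph{candidate}, written $A_i=1$, if $i$ is open and $p_i\le u_j$. Otherwise $A_i=0$.
\item \emph{Thinning.} Set
\begin{equation}\label{eq:rule}
T_i=A_i\,\ind(\xi_i\le\rho_j),\qquad \rho_j=1\wedge\big(\beta_j(D_j+1)\big).
\end{equation}
As an exception, after the $K$-th discovery nothing is rejected until the next epoch.
\end{enumerate}
The factor $\beta_j(D_j+1)$ has the form of a \LOND{} significance level. Here it is the probability that a candidate is rejected.

For Theorem \ref{thm:main}(c) we also allow $q$ to be random, with a fixed law on $[a,1]$ of mean $\bq$. It is then drawn at time $t_K$, from an independent uniform variable split off from the coin $\xi_{t_K}$. For deterministic $q$ we have $\bq=q$.

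\begin{thm}\label{thm:valid}
For every stream and every almost surely finite stopping time $\tau$, \LOST{} satisfies
\[
\E\,\FDP(\tau)\le\CR(a,\bq)+7/\sqrt K .
\]
If $q$ is deterministic, then also $\SupFDR\le\CR^*(a,q)+7/\sqrt K$.
\end{thm}

For deterministic $q$, Lemma \ref{lem:CR} shows that the explicit condition $q+a\log(1/q)+7/\sqrt K\le\alpha$ controls both criteria.

\subsection{Online control of SupFDR}

For SupFDR, the player is replaced by a prophet who sees all the tosses in advance.

\begin{thm}\label{thm:sup}
For the class of procedures with $\SupFDR\le\alpha$ on every stream, parts (a) and (b) of Theorem \ref{thm:main} hold with $\CR^*$ in place of $\CR$, where $\CR^*(\ell)\equiv\CR^*(\ell,\ell)$.
\end{thm}

\section{Comparison with alpha-investing}\label{sec:compare}

Alpha-investing, \LOND{} and \LORD{} announce each level in advance and compute it from past decisions. SAFFRON and ADDIS also use past $p$-values, but still announce their levels. \LOST{} differs in both respects. It learns from $p$-values that it does not reject, and its next rejection region cannot be predicted. Both features are needed.

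\begin{propo}\label{prop:death}
Let $\ell>0$, and let a procedure be valid at level $\alpha$. Suppose that one of the following holds:
\begin{enumerate}
\item[(i)] for every $i$, the decision $T_i$ does not depend on $\xi_i$ (for instance, the procedure is deterministic);
\item[(ii)] for every $i$, $T_i=\ind(p_i\le\alpha_i)$, where $\alpha_i\in[0,1]$ is a function of $T_1,\dots,T_{i-1}$ and $\xi_0,\dots,\xi_i$.
\end{enumerate}
Then, in the mixture model,
\[
\prob\{D(n)=0\text{ for all }n\}\ge(1-\alpha)^{1/\ell}.
\]
\end{propo}

If the rejection region is known in advance, the stream can look typical while withholding exactly those non-nulls that would be rejected. Under \eqref{eq:rule} it would have to withhold non-null candidates in bulk, and the screen \eqref{eq:screen} would close.

\section{Total discovery rate}\label{sec:rate}

The next theorem shows that one choice of parameters works for all models with $\ell<a$, and that no finite history does lasting harm.

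\begin{thm}\label{thm:rate}
Suppose that, for some fixed $n_0$, the $p$-values $(p_i)_{i>n_0}$ are i.i.d.\ with CDF $G$ and independent of $(p_1,\dots,p_{n_0},\xi_0,\xi_1,\dots)$. If $\ell<a$, then \LOST{} satisfies, almost surely,
\[
t_K<\infty\qquad\text{and}\qquad\lim_{n\to\infty}\frac{D(n)}{n}=r(q).
\]
Moreover, from some epoch on it rejects exactly the $p$-values $p_i\le u_j$, and $u_j\to G^{-1}(r(q))$.
\end{thm}

\noindent{\bf Example 1 (Permutation tests).} In the screen from the introduction, smooth the $p$-values by the usual randomization. Then $G(x)=0.95x+0.05\,(1000x\wedge1)$, so $\ell=0.95/50.95=0.0186\ldots$ At $\alpha=0.05$ the BH threshold tends to $0.0026\ldots$, which exceeds every non-null $p$-value. Lemma \ref{lem:CR} gives $\CR(\ell)>0.0756$. Hence every valid online procedure makes only finitely many discoveries with probability greater than $1/3$. With $9999$ permutations we have $\ell<0.0019$, and the lemma gives $0.044<q_*<0.049$. Now \LOST, suitably tuned, almost surely finds all but finitely many of the effects.

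\bigskip
\noindent{\bf Example 2 (Student tests).} For one-sided $t$-tests with fixed degrees of freedom and a fixed positive noncentrality, the likelihood ratio is increasing and bounded \cite{Chi}. Thus $\ell>0$, and the online critical level is strictly larger than the offline one.

\bigskip
\noindent{\bf Example 3 (Gaussian shifts).} For two-sided tests of ${\sf N}(0,1)$ against ${\sf N}(\mu,1)$ with $\mu\neq0$, the alternative density of the $p$-value at the score $z$ is $e^{-\mu^2/2}\cosh(\mu z)$. Thus $\ell=0$. Taking $a$ small, $K$ large and $q$ close to $\alpha$, \LOST{} has $\SupFDR\le\alpha$ and an almost sure discovery rate arbitrarily close to $r(\alpha)$.

\section{Discussion}\label{sec:disc}

\subsection{Choosing the parameters}

The best pair $(a,q)$ depends on the model only through $\ell$, which can be learned. Accept the first $m$ hypotheses, let $\hG$ be the empirical CDF of their $p$-values, and put
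\[
a_m=\frac{1-\hG(1-m^{-1/4})+m^{-1/3}}{\hG(m^{-1/4})-m^{-1/3}} .
\]
Let $q_m$ be the largest $q\in[a_m,1]$ with $\CR(a_m,q)+7/\sqrt m\le\alpha$. Run \LOST{} on the rest of the stream with parameters $(a_m,q_m,m)$. If $a_m\notin(0,1)$ or $q_m$ does not exist, reject nothing. Conditioning on $\cF_m$ in Theorem \ref{thm:valid} shows that this procedure is valid.

In the mixture model, $\|\hG-G\|<m^{-1/3}$ with probability tending to one. Also $G(u)\ge u$, and $(1-G(1-u))/G(u)$ decreases to $\ell$ as $u\downarrow0$. Hence $\prob(a_m>\ell)\to1$ and $a_m\to\ell$ in probability. If $\CR(\ell)<\alpha$, Lemma \ref{lem:CR} gives $q_m\to q_*$ in probability. By Theorem \ref{thm:rate}, the limiting discovery rate then tends in probability to $r(q_*)$ as $m\to\infty$. The procedure uses no knowledge of $G$.

\subsection{Scope of the results}

The error bounds hold in finite samples, but the optimality statements are asymptotic and concern suprema. The constants in \LOST{} were chosen for short proofs, and its early epochs are far too long for small studies.

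The stopping rule behind Theorem \ref{thm:converse} depends on which nulls are true. This is allowed because FDR control is a worst-case requirement over configurations and stopping rules together. The theorem does not cover the weaker requirement of control only at fixed times, for fixed hypotheses with independent $p$-values. We also do not treat non-monotone densities.

\section{Proof of theorems and lemmas}\label{sec:proofs}

\subsection{Proof of Theorem \ref{thm:converse}}\label{sec:pf-converse}

We first realize the mixture model as a stream. Let the $\theta_i\in\{0,1\}$ be i.i.d.\ with $\prob(\theta_i=0)=\pi$. Given $\theta$, let the $p_i$ be independent, uniform if $\theta_i=0$ and with density $(g-\pi)/(1-\pi)$ otherwise. Let the coins, and further uniform variables $U_i$, be independent of all this and of each other. Then the $p_i$ are i.i.d.\ with CDF $G$, and $\prob(N_i=1\,|\,p_i)=\pi/g(p_i)$. Define
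\[
B_i=N_i\,\ind\big(U_i\le\ell\,g(p_i)/\pi\big).
\]
Since $\ell g\le\pi$, we have $\prob(B_i=1\,|\,p_i)=\ell$. Therefore the $B_i$ are i.i.d.\ Bernoulli$(\ell)$, \emph{independent of all $p$-values and coins}, and $B_i\le N_i$.

Let $\cG_n$ be generated by $\theta$ and $(p_i,T_i,U_i)_{i\le n}$. Adding $\xi_0,\dots,\xi_n$ gives a filtration under which this is a stream. So \eqref{eq:stop} holds for all finite $(\cG_n)$-stopping times.

The times $t_k$, the event $\cS$ and the rate $R$ are functions of the $p$-values and coins. Conditionally on these, and on the event $\cS$, the sums $S_k=B_{t_1}+\dots+B_{t_k}$ form a Bernoulli$(\ell)$ walk. Moreover
\begin{equation}\label{eq:walk}
\FDP(t_k)\ge S_k/k .
\end{equation}

Next let $Z=\limsup_n\FDP(n)$. We claim that
\begin{equation}\label{eq:Z}
Z\ge\varphi(R)\qquad\text{almost surely on }\cS .
\end{equation}
Given the $p$-values and coins, the $N_i$ are independent and bounded. The strong law of large numbers gives, on $\cS$,
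\[
\FDP(n)-\frac1{D(n)}\sum_{i\le n}T_i\,\frac{\pi}{g(p_i)}\longrightarrow0 .
\]
Since $\pi/g\ge\ell$, this proves \eqref{eq:Z} when $R=0$. Otherwise take a rational $u>0$ with $G(u)<R$. For infinitely many $n$, we have $D(n)\ge\#\{i\le n:p_i\le u\}$. For such $n$, because $\pi/g$ is nondecreasing, its average over the rejected $p$-values is at least its average over the $p_i\le u$ with $i\le n$. The latter average tends to $\pi u/G(u)=\varphi(G(u))$. Letting $G(u)\uparrow R$ proves \eqref{eq:Z}.

Now put $\bq=\E[\varphi(R)\,|\,\cS]\ge\ell$, and fix a bounded stopping rule $\kappa$ for the game. Apply it to $B_{t_1},B_{t_2},\dots$ Let $\sigma=t_\kappa$ if the rule stops after a discovery that actually occurs and $S_\kappa/\kappa\ge\bq$. Let $\sigma=\infty$ otherwise. This is a $(\cG_n)$-stopping time. For $\eta>0$ let
\[
\tau_m=\inf\{n\ge m:\ \FDP(n)\ge\E(Z\,|\,\cG_n)-\eta\}.
\]
This time is almost surely finite, because $\E(Z\,|\,\cG_n)\to Z$. By \eqref{eq:stop} for $\sigma\wedge\tau_m$, and since $\{\sigma>\tau_m\}\in\cG_{\tau_m}$,
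\[
\alpha\ge\E[\FDP(\sigma);\ \sigma\le\tau_m]+\E[Z;\ \sigma>\tau_m]-\eta .
\]
Let $m\to\infty$ and $\eta\to0$, and keep only the event $\cS$. Using \eqref{eq:walk}, \eqref{eq:Z} and the conditional law of the walk, we get
\begin{align*}
\alpha&\ge\E[\FDP(\sigma);\ \cS,\ \sigma<\infty]+\E[\varphi(R);\ \cS,\ \sigma=\infty]\\
&\ge\prob(\cS)\Big\{\E\Big[\frac{S_\kappa}{\kappa};\ \frac{S_\kappa}{\kappa}\ge\bq\Big]+\bq\ \prob\Big(\frac{S_\kappa}{\kappa}<\bq\Big)\Big\}
=\prob(\cS)\ \E\Big(\bq\vee\frac{S_\kappa}{\kappa}\Big).
\end{align*}
In the last line, the terms involving $S_\kappa$ refer to a Bernoulli$(\ell)$ walk. Taking the supremum over $\kappa$ gives \eqref{eq:converse}.\qed

\subsection{Proof of Theorem \ref{thm:valid}}

The screen keeps the fraction of nulls among the candidates below $c_j$ on every interval, up to a small additive error.

\begin{lemma}\label{lem:screen}
Let $\Delta_j=\max_J\sum_{i\in J}A_i(N_i-c_j)$, where $J$ ranges over the subintervals of $I_j$, including the empty one. For every stream, $\E\Delta_j\le2b_j$.
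\end{lemma}

\begin{proof}
Let $O_i$ indicate that time $i$ is open. If the set in \eqref{eq:u} is empty, put $O_i=0$ and $u_j=0$. The variables $O_i,N_i,u_j,c_j$ are $\cF_{i-1}$-measurable, and
\begin{equation}\label{eq:split}
A_i(N_i-c_j)\le O_iN_i\big(\ind(p_i\le u_j)-u_jL_i\big)+O_i\big(u_jL_i-c_j\ind(p_i\le u_j)\big).
\end{equation}
The open times form an initial segment of $I_j$. By \eqref{eq:screen}, the second term sums over any interval to at most $b_j+j+1$, where $j+1$ accounts for the last open time.

By \eqref{eq:valid}, $\E(L_i\,|\,\cF_{i-1})\ge1$ on $\{N_i=1\}$. So the first term in \eqref{eq:split} has nonpositive conditional mean, and it is bounded above by its centered version. It lies in $[-j-1,1]$, so its conditional variance is at most $(j+2)^2/4$. An interval sum of the centered terms is at most twice the largest absolute partial sum. By Doob's $L^2$ inequality, this has expectation at most $2(j+2)2^{j/2}$. Altogether, $\E\Delta_j\le b_j+3(j+2)2^{j/2}\le2b_j$.
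\end{proof}

Put $\Delta=\sum_j\beta_j\Delta_j\ge0$. The lemma and the choice of $\beta_j$ give
\begin{equation}\label{eq:Delta}
(K+2)\,\E\Delta\le1/\sqrt K .
\end{equation}
Below, $j$ always denotes the epoch containing $i$. If $i\le t_K$, or if $j$ is late, then
\begin{equation}\label{eq:coin}
\E(T_i\,|\,\cF_{i-1},p_i)=\rho_jA_i .
\end{equation}

\paragraph{Late epochs.} Let $\sum'$ denote a sum over times in late epochs. By \eqref{eq:coin},
\[
M_n={\sum_{i\le n}}'\ \frac{(T_i-\rho_jA_i)(N_i-q)}{D(i-1)}
\]
is a martingale, and
\[
\E M_n^2\le\E{\sum_{i\le n}}'\frac{\rho_jA_i}{D(i-1)^2}=\E{\sum_{i\le n}}'\frac{T_i}{D(i-1)^2}\le\sum_{k\ge K}\frac1{k^2}\le\frac2K .
\]
Hence $M^*=\sup_n|M_n|$ satisfies $\E M^*\le2\sqrt{2/K}$. For $n\ge t_K$, write
\[
V(n)-qD(n)=\big(V(t_K)-qK\big)+{\sum_{i\le n}}'\rho_jA_i(N_i-q)+\sum_{i\le n}D(i-1)(M_i-M_{i-1}).
\]
In the first sum on the right, $\rho_j\le2\beta_jD(n)$, so that sum is at most $2D(n)\Delta$. Since $D$ is nondecreasing, summation by parts bounds the second sum by $2D(n)M^*$. Dividing by $D(n)\ge K$, we obtain
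\begin{equation}\label{eq:late}
\sup_{n\ge t_K}\FDP(n)\le\Big(q\vee\frac{V(t_K)}{K}\Big)+2\Delta+2M^*\qquad\text{on }\{t_K<\infty\}.
\end{equation}

\paragraph{Early epochs.} Define the payoffs
\[
y_k(v)=\frac{v}{k\vee1}\quad(0\le k<K),\qquad y_K(v)=\bq+\Big(\frac vK-a\Big)_+ .
\]
Define their value function by $w_K=y_K$ and
\[
w_k(v)=y_k(v)\vee\big\{a\,w_{k+1}(v+1)+(1-a)\,w_{k+1}(v)\big\},\qquad 0\le v\le k<K .
\]
Backward induction gives $0\le w_k(v+1)-w_k(v)\le1/k$ for $0\le v<k$. Also $w_0(0)$ is the maximum of $\E\,y_\kappa(S_\kappa)$ over stopping times $1\le\kappa\le K$ of a Bernoulli$(a)$ walk. Therefore
\begin{equation}\label{eq:w0}
w_0(0)\le\CR(a,\bq)+\E(S_K/K-a)_+\le\CR(a,\bq)+\frac1{4\sqrt K}.
\end{equation}

For $n\le t_K$ let $W_n=w_{D(n)}(V(n))$. For $i\le t_K$, put $k=D(i-1)$, $v=V(i-1)$ and $d_i=w_{k+1}(v+1)-w_{k+1}(v)$. Since $w_k(v)\ge w_{k+1}(v)+ad_i$,
\begin{equation}\label{eq:incr}
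W_i-W_{i-1}\le T_i\,d_i\,(N_i-a),\qquad 0\le d_i\le\frac1{D(i-1)+1}.
\end{equation}
By bounded convergence we may assume that $\tau$ is bounded. The event $\{i\le\tau\wedge t_K\}$ and the variables $d_i,N_i$ are $\cF_{i-1}$-measurable. So \eqref{eq:coin} gives
\[
\E W_{\tau\wedge t_K}\le W_0+\E\sum_{2\le i\le\tau\wedge t_K}\rho_jd_i\,A_i(N_i-a).
\]
The times $i\le\tau\wedge t_K$ in epoch $j$ split into at most $K$ intervals on which $D(i-1)$ is constant. On each interval $\rho_jd_i$ is constant, and it lies in $[0,\beta_j]$ because $D_j\le D(i-1)$. Thus the sum is at most $K\Delta$ on every sample path, and
\begin{equation}\label{eq:early}
\E W_{\tau\wedge t_K}\le W_0+K\,\E\Delta .
\end{equation}

\paragraph{Conclusion.} On $\{\tau<t_K\}$ we have $\FDP(\tau)\le W_\tau$. On $\{\tau\ge t_K\}$, inequality \eqref{eq:late} and $q\ge a$ give
\[
\FDP(\tau)\le W_{t_K}+(q-\bq)+2\Delta+2M^*.
\]
The event $\{\tau\ge i,\ t_K=i\}$ is determined before $q$ is drawn, so $\E[q-\bq;\ \tau\ge t_K]=0$. By \eqref{eq:Delta}, \eqref{eq:w0} and \eqref{eq:early},
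\[
\E\,\FDP(\tau)\le w_0(0)+(K+2)\E\Delta+2\E M^*\le\CR(a,\bq)+\frac{1/4+1+4\sqrt2}{\sqrt K}.
\]
The numerator is less than $7$, which proves the first claim.

For the second claim, let $q$ be deterministic. For $x\in\{0,1\}^k$ with $k\le K$, let $w(x)$ be the expectation of $q\vee\max_{l\le K}S_l/l$, given that the first $k$ steps of the Bernoulli$(a)$ walk are $x$. Redefine $W_n=w(N_{t_1},\dots,N_{t_{D(n)}})$. Then $W_0\le\CR^*(a,q)$. Also \eqref{eq:incr} holds with $d_i=w(x,1)-w(x,0)$, where $x$ lists the labels of the discoveries before time $i$. Hence \eqref{eq:early} holds. By \eqref{eq:late},
\[
\max_{m\le n}\FDP(m)\le W_{n\wedge t_K}+2\Delta+2M^* .
\]
Take expectations and let $n\to\infty$.\qed

\subsection{Proof of Theorem \ref{thm:rate}}

By the Dvoretzky--Kiefer--Wolfowitz inequality and the Borel--Cantelli lemma, almost surely
\begin{equation}\label{eq:dkw}
(j+2)\,\|\hG_j-G\|\le1/j\qquad\text{for all large }j .
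\end{equation}
The first $n_0$ observations change $\hG_j$ only by $O(n_02^{-j})$. Since $\pi_j\equiv(j+1)(1-G(\lambda_j))\to\pi$, we also have $\widehat\pi_j\to\pi$.

For $c>\ell$, put $u(c)=G^{-1}(r(c))$. The concave function $cG(u)-\pi u$ is positive on $(0,u(c))$ and negative on $(u(c),1]$. It is the uniform limit of $c\hG_j(u)-\widehat\pi_ju-1/j$. So on the event \eqref{eq:dkw}, for every $c>\ell$, the threshold \eqref{eq:u} computed at level $c$ eventually exists and tends to $u(c)$. This threshold is nondecreasing in $c$, and $c_j\ge a>\ell$. Hence $G(u_j)\ge r_0\equiv r(a)/2>0$ for all large $j$.

Next we show that the screen eventually stays open. Let $2^j>n_0$, and condition on the $p$-values and coins before epoch $j$. The summands in \eqref{eq:screen} are then i.i.d.\ with values in $[-1,j+1]$ and mean $\pi_ju_j-c_jG(u_j)$. If the inequality in \eqref{eq:dkw} holds, this mean is nonpositive by \eqref{eq:u}. Hoeffding's inequality and a union bound over intervals show that the screen closes with probability at most $4^j\exp\{-2(j+2)^2\}$. This is summable. So almost surely all large times are open.

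Under the same conditioning, $X_j=\#\{i\in I_j:p_i\le u_j,\ \xi_i\le\rho_j\}$ is binomial with mean $\mu_j=2^j\rho_jG(u_j)$. For large $j$ we have $2^j\beta_j\ge2^{j/3}$, and so
\[
\mu_j\ge r_0\min\{2^j,\ 2^{j/3}(D_j+1)\}.
\]
By Chebyshev's inequality, $X_j<\mu_j/2$ has conditional probability at most $4/\mu_j$. Thus almost surely $X_j\ge\mu_j/2$ for all large $j$. In particular every early epoch with $j$ large contains a discovery, so $t_K<\infty$.

For all large $j$ we now have $D_{j+1}\ge X_j$. Hence $x_j=D_j/2^j>0$ eventually satisfies $x_{j+1}\ge\min\{r_0/4,\,2x_j\}$. It follows that $x_j\ge r_0/4$ for all large $j$. Then $\beta_jD_j\ge2^{j/3}r_0/4$, and so $\rho_j=1$ eventually. From then on $T_i=\ind(p_i\le u_j)$, with $u_j\to u(q)$. The Glivenko--Cantelli theorem and the continuity of $G$ give $D(n)/n\to G(u(q))=r(q)$.\qed

\subsection{Proof of Theorems \ref{thm:main} and \ref{thm:sup}}

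For the lower bounds in (a) and (c), we use $\xi_0$ to run \LOST{} with probability
\begin{equation}\label{eq:s}
s=1\wedge\frac{\alpha}{\CR(a,\bq)+7/\sqrt K},
\end{equation}
and we reject nothing otherwise. Theorem \ref{thm:valid} does not involve $\xi_0$ and applies conditionally on this choice. So the resulting procedure is valid.

\medskip\noindent(a) Theorem \ref{thm:converse} gives $\prob(\cS)\,\CR(\ell)\le\alpha$. Conversely, take $q=a>\ell$. By Theorem \ref{thm:rate}, the discovery rate is $r(a)>0$ with probability $s$. Let $a\downarrow\ell$ and $K\to\infty$ in \eqref{eq:s}.

\medskip\noindent(b) The function $\CR(\ell,\cdot)$ is convex and continuous, with $\CR(\ell,\ell)<\alpha<1=\CR(\ell,1)$. So $q_*>\ell$ is unique, and $\CR(\ell,q)<\alpha$ for $q<q_*$. If $R\ge x>0$ almost surely, Theorem \ref{thm:converse} gives $\CR(\ell,\varphi(x))\le\alpha$. Then $\varphi(x)\le q_*$, that is, $x\le r(q_*)$. Conversely, let $\ell<q<q_*$. By continuity there are $a\in(\ell,q]$ and $K$ with $\CR(a,q)+7/\sqrt K\le\alpha$. Then \LOST{} is valid and has rate $r(q)$ almost surely. Let $q\uparrow q_*$.

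\medskip\noindent(c) For the upper bound we may assume $\prob(\cS)>0$. Put $\bq=\E[\varphi(R)\,|\,\cS]$. We have $R\le r(\varphi(R))$, and $R=0$ off $\cS$. By Fatou's lemma, Jensen's inequality and Theorem \ref{thm:converse},
\[
\limsup_n\frac{\E D(n)}n\le\E R\le\prob(\cS)\,\bar r(\bq)\le\Big(1\wedge\frac{\alpha}{\CR(\ell,\bq)}\Big)\bar r(\bq).
\]
Conversely, fix $q_0\in[\ell,1]$. Since $r$ is continuous, there is a random variable $Q\in[\ell,1]$, taking at most two values, with $\E Q=q_0$ and $\E\,r(Q)=\bar r(q_0)$. Use the random final level $q=Q\vee a$ with $a>\ell$. Theorem \ref{thm:rate} and bounded convergence give $\lim_n\E D(n)/n\ge s\,\bar r(q_0)$. As $a\downarrow\ell$ and $K\to\infty$, the probability $s$ tends to $1\wedge\alpha/\CR(\ell,q_0)$.

\medskip
For Theorem \ref{thm:sup}, use the stream of Section \ref{sec:pf-converse}. By \eqref{eq:walk} and \eqref{eq:Z}, we have $\sup_n\FDP(n)\ge\varphi(R)\vee\sup_kS_k/k$ on $\cS$. Conditioning on the $p$-values and coins gives
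\[
\E\big[\CR^*(\ell,\varphi(R));\ \cS\big]\le\SupFDR\le\alpha .
\]
The proofs of (a) and (b) now apply, with this inequality in place of \eqref{eq:converse} and with the second claim of Theorem \ref{thm:valid} in place of the first.\qed

\subsection{Proof of Proposition \ref{prop:death}}

For a Borel set $\Gamma\subseteq[0,1]$, write $|\Gamma|$ for its length and $G(\Gamma)$ for its probability under $G$. Since $\pi|\Gamma|\ge\ell\,G(\Gamma)$, Bernoulli's inequality gives
\begin{equation}\label{eq:h}
h(\Gamma)\equiv\frac{1-G(\Gamma)}{1-G(\Gamma)+\pi|\Gamma|}\le\frac{1-G(\Gamma)}{1-(1-\ell)G(\Gamma)}\le\big(1-G(\Gamma)\big)^{\ell}.
\end{equation}

In case (i), the rejection region $\Gamma_i$ for $p_i$ is known at time $i-1$. Build a stream as follows. Up to and including the first discovery, draw $(\theta_i,p_i)$ from the two-group law of Section \ref{sec:pf-converse}, conditioned on the complement of $\{\theta_i=1,\ p_i\in\Gamma_i\}$. After the first discovery, test only true nulls. We can draw $\theta_i$ first, using auxiliary randomness in $\cF_{i-1}$. Given $\theta_i=0$, the $p$-value is still uniform, so this is a stream. All its discoveries are false, and validity gives $\prob(D(n)=0)\ge1-\alpha$.

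Before the first discovery, $H_i$ is accepted with conditional probability $h(\Gamma_i)$ in this stream, and with conditional probability $1-G(\Gamma_i)$ in the mixture model. In both, given acceptance, $p_i$ has law $G$ conditioned on $\Gamma_i^c$. Let $\E'$ refer to the process in which every $p_i$ is drawn from this conditional law. If $G(\Gamma_i)=1$, the products below vanish and the draw is arbitrary. By \eqref{eq:h} and Jensen's inequality, in the mixture model,
\[
\prob(D(n)=0)=\E'\prod_{i\le n}\big(1-G(\Gamma_i)\big)\ge\Big(\E'\prod_{i\le n}h(\Gamma_i)\Big)^{1/\ell}\ge(1-\alpha)^{1/\ell}.
\]

In case (ii), let $\alpha_i^0$ be the level used at time $i$ if there has been no discovery. It is a function of the coins. A stream of i.i.d.\ uniform nulls shows that $\E\prod_{i\le n}(1-\alpha_i^0)\ge1-\alpha$. Since $1-G(x)\ge\pi(1-x)$, we have $1-x\le h([0,x])\le(1-G(x))^\ell$. By Jensen's inequality, in the mixture model,
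\[
\prob(D(n)=0)=\E\prod_{i\le n}\big(1-G(\alpha_i^0)\big)\ge(1-\alpha)^{1/\ell}.
\]
In both cases, let $n\to\infty$.\qed

\appendix
\section{Proof of Lemma \ref{lem:CR}}

Convexity and monotonicity in $q$, the case $a=0$ and the bound $\CR\le\CR^*$ are immediate from \eqref{eq:CR}.

Let $\CR_K$ and $\CR_K^*$ be defined as in \eqref{eq:CR}, with $\kappa\le K$ and $k\le K$. They are continuous, being maxima of finitely many continuous functions. Since $q\ge a$, both $\CR-\CR_K$ and $\CR^*-\CR_K^*$ lie between $0$ and $\E\sup_{k\ge K}|S_k/k-a|$. The sequence $S_k/k$ is a reversed martingale, so Doob's $L^2$ inequality bounds this expectation by $1/\sqrt K$. Thus $\CR$ and $\CR^*$ are uniform limits of continuous functions. This also shows that $\CR$ can be computed to any accuracy by backward induction.

Taking $\kappa=1$ gives $\CR(a,q)\ge q+a(1-q)$. Doob's maximal inequality gives $\prob(\sup_kS_k/k>x)\le a/x$, so
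\[
\CR^*(a,q)\le q+\int_q^1\frac ax\,{\rm d}x=q+a\log\frac1q .
\]
Finally, stop at the first head or at time $K$, whichever comes first, and let $K\to\infty$. This gives
\[
\CR(a)\ge\sum_{k\ge1}\frac{a(1-a)^{k-1}}{k}=\frac{a}{1-a}\log\frac1a .\qquad\qed
\]

\end{document}
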